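\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\YN}{\mathcal Y^{\mathbb N}}
\newcommand{\E}{\mathbb E}
\newcommand{\nrow}{n_{\rm row}}
\newcommand{\Cr}{\mathsf C_{DI}(\mathcal W)}
\newcommand{\Cop}{\mathbb C_{DI}(\mathcal W)}
\allowdisplaybreaks

\begin{document}
\title{Deterministic Identification Over Channels With Input-Dependent Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deterministic identification (DI) capacity is determined for memoryless channels without synchronization. Each input letter produces a random word, whose length and content may both depend on the letter, and the receiver sees only the concatenation. The words are produced by finite-state generators; this covers every channel with bounded output lengths. Whenever the Shannon capacity is positive, the DI capacity under an input constraint equals the exponential growth rate of the number of distinct output distributions. The strong converse holds, and the errors can be made exponentially small. The same number is the limit of the transmission capacity with many independent observations. For a discrete memoryless channel it is the maximum-entropy formula of Salariseddigh, Pereg, Boche, and Deppe. In general that formula fails: one channel with three distinct rows has DI capacity $\log\frac{3+\sqrt5}{2}$. Positive Shannon capacity cannot be dropped from the theorem. We give a binary channel on which all $2^n$ inputs have different output distributions, yet two messages cannot be reliably identified.
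\end{abstract}

\section{Introduction}

A receiver in Shannon's theory \cite{S48} must find out which message was sent. In identification, introduced by Ahlswede and Dueck \cite{AD89}, the receiver has one message in mind and decides only whether that message was sent. If the encoder is deterministic, different messages need codewords with different output distributions. For a discrete memoryless channel (DMC), this requirement alone determines the capacity. Salariseddigh, Pereg, Boche, and Deppe \cite{SPBD} proved that the deterministic identification (DI) capacity under a cost constraint is the largest input entropy, once letters with equal rows have been merged. The unconstrained case had been stated in \cite{AD89,AC99}, and the binary symmetric channel is due to J\'aJ\'a \cite{J85}.

One motivation for DI codes is molecular communication. Molecular channels and DNA storage systems lose and repeat symbols, often at rates that depend on the symbol. The receiver then does not know which output came from which input letter. The standard model is that of Dobrushin \cite{D67} and of Ahlswede and Wolfowitz \cite{AW71}, in which each letter is replaced by a random word. Its Shannon capacity is not known exactly even for the binary deletion channel \cite{CR21}.

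In this paper we remove the synchronization assumption from the DMC theorem of \cite{SPBD}. Let $\nrow(n,A)$ be the number of distinct output distributions of the words of length $n$ and average cost at most $A$. We prove that
\begin{equation}\label{eq:intro}
\Cop=\lim_{n\to\infty}\frac1n\log\nrow(n,A)
\end{equation}
for every such channel $\W$ with finite-state rows and positive Shannon capacity. We assume nothing about how the output length depends on the letter. Nor do we assume that different words have different output distributions.

Two difficulties appear that have no counterpart for the DMC. First, the rows can satisfy relations that involve whole words, so merging letters no longer suffices. Second, rows that are different need not be distinguishable, even when they differ in a linear number of letters. Section~\ref{sec:deg} shows that this second effect can reduce the DI capacity to zero while the right side of \eqref{eq:intro} is one bit.

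Our proof therefore uses no quantitative separation between rows. We place data blocks between long guard intervals. By counting the zeros of a polynomial, we show that guard intervals a \emph{fixed multiple} of the block length make the blocks recoverable, however close their rows are. The guard intervals are then filled with a code constructed earlier, so they carry information too. Each such step closes a fixed fraction of the gap to \eqref{eq:intro}.

\section{Definitions and Related Works}

\subsection{Notation}
The alphabets $\X$ and $\Y$ are finite, and logarithms are to base $2$. The finite and infinite words over $\Y$ form the sets $\Y^*$ and $\YN$. We write $|y|$ for length, $u^k$ for $k$ repetitions of $u$, and $\#_w(y)$ for the number of possibly overlapping occurrences of $w$ in $y$. A \emph{law} is a probability measure. For finite signed measures, $\nu*\zeta$ is the image of $\nu\otimes\zeta$ under concatenation.

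For $\zeta$ on $\YN$, let $\zeta[t,w]$ be the mass of the sequences that have $w$ in positions $t+1,\dots,t+|w|$, and let $\zeta[w]=\zeta[0,w]$. For a law $\sigma$ on $\Y^*$ and $|z|<1$, define
\[
G^\zeta_w(z)=\sum_{t\ge0}\zeta[t,w]z^t,\qquad p_\sigma(z)=\sum_y\sigma(y)z^{|y|}.
\]
If $\Delta$ is a difference of two laws on $\YN$, then
\begin{equation}\label{eq:conv}
G_w^{\sigma*\Delta}(z)=p_\sigma(z)G^\Delta_w(z)+\sum_{w=w'w''}\Delta[w'']\sum_{t\ge0}\sigma(\Y^tw')z^t ,
\end{equation}
where $w'$ and $w''$ are nonempty and $\Y^tw'$ is the set of words of length $t+|w'|$ ending in $w'$. To see this, sort the occurrences of $w$ by where the word drawn from $\sigma$ ends. Occurrences inside that word contribute nothing, because $\Delta$ has total mass zero.

\subsection{Channel Description}
A channel $\W$ assigns to each $x\in\X$ a law $W_x$ on $\Y^*$, its \emph{row}. The row of a word $u=u_1\cdots u_n$ is $W_u=W_{u_1}*\cdots*W_{u_n}$. A sample from $W_u$ is called a \emph{trace} of $u$.

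\begin{definition}\label{def:fs}
The rows are \emph{finite-state} if
\[
W_x(y_1\cdots y_k)=\alpha_xE_{y_1}\cdots E_{y_k}\beta .
\]
Here each $\alpha_x$ is a probability vector on $d$ states, and the matrices $E_y$ and the vector $\beta$ are nonnegative. The matrix $E=\sum_yE_y$ has spectral radius below one, and $E\mathbf1+\beta=\mathbf1$.
\end{definition}

Thus a Markov generator is started afresh for each letter and emits symbols until it stops. \emph{All channels in this paper have finite-state rows.} Every channel with bounded output lengths, which is the model of \cite{AW71}, has this form: take the prefixes of the possible outputs as states. So do channels with geometric numbers of insertions or repetitions, such as that of \cite{DM01}. A DMC is the case where all outputs have length one.

Output lengths have exponential tails. We write $\mu(u)$ for the mean output length of $u$, and $p_u=p_{W_u}$. Both depend only on the type (letter composition) of $u$. A letter is \emph{null} if $\mu(x)=0$. Let $\bar\mu$ be the largest and $\underline\mu$ the smallest positive value of $\mu(x)$; if all letters are null, let $\bar\mu=0$. The output length of an $n$-letter word has entropy at most
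\[
\psi(n)=\log\big(e(1+\bar\mu n)\big).
\]

As in \cite{SPBD}, we are given a cost $\phi:\X\to[0,\infty)$, a letter $x_0$ with $\phi(x_0)=0$, and a constraint $A>0$. A word $u$ is \emph{admissible} if $\sum_i\phi(u_i)\le A|u|$. Concatenations of admissible words are admissible.

\subsection{Coding}
\begin{definition}
An $(M,n,\lambda_1,\lambda_2)$ DI code consists of admissible words $u^{(1)},\dots,u^{(M)}\in\X^n$ and sets $\D_1,\dots,\D_M\subseteq\Y^*$ with
\[
W_{u^{(i)}}(\D_i^c)\le\lambda_1,\qquad W_{u^{(i)}}(\D_j)\le\lambda_2\quad(i\ne j).
\]
Let $M^*(n,\lambda_1,\lambda_2)$ be the largest possible $M$. The DI capacity $\Cop$ is the supremum of the rates $R$ such that, for all $\lambda_1,\lambda_2>0$, we have $M^*\ge2^{nR}$ for large $n$.
\end{definition}

We also consider transmission when the receiver sees $K$ independent traces $Y^{[K]}$ of an admissible codeword. The capacity, for vanishing maximal error, is denoted by $\mathbb C_K(\W)$. Thus $\mathbb C_1(\W)$ is the Shannon capacity.

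\subsection{Related Work}
For a DMC, let $\X_r$ contain one cheapest letter for each distinct row.

\begin{theorem}[see {\cite[Th.~3]{SPBD}}]\label{th:old}
The DI capacity of a DMC is $\max H(X)$, taken over random variables $X$ on $\X_r$ with $\E\phi(X)\le A$.
\end{theorem}

Later work treats continuous inputs. Colomer, Deppe, Boche, and Winter bounded the capacity in the $n\log n$ scale by a Minkowski dimension \cite{CDBW24}. Its exact value is now known for Gaussian, Bernoulli, and Poisson channels \cite{CDBW26a,CDBW26b,HB26}. The dependence on the error probabilities for the binary symmetric channel is studied in \cite{L26}. All these works assume synchronization. Our decoder adapts the hypothesis testing lemma of \cite{CDBW24}.

The closest result without synchronization concerns transmission. Brakensiek, Li, and Spang \cite{BLS} proved that $\mathbb C_K\to1$ for the binary deletion channel. Coding theorems for a fixed number of traces are given in \cite{CR25}.

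We borrow several ideas. Revealing block boundaries at logarithmic cost is standard in the theory that began with \cite{D67}. Recovering a letter from generating functions by complex analysis comes from \cite{DOS,NP}. It was extended in \cite{CDRV} to channels whose synchronization errors do not depend on the input. Aligning traces before estimating is used in \cite{HPP,BLS}. The comparison of a growth rate with the information held in an infinite product is modeled on the entropy theory of random walks \cite{KV}. The idea of contradicting an entropy deficit by an entropy gain is suggested by \cite{Hoch}.

\section{Main Results}

\subsection{Row Counting and Degeneracy}
The following count takes the place of the channel reduction in \cite{SPBD}:
\[
\nrow(n,A)=\big|\{W_u:u\in\X^n\text{ admissible}\}\big|,\qquad
\Cr=\limsup_{n\to\infty}\frac1n\log\nrow(n,A).
\]

\begin{definition}
The channel is \emph{degenerate} if some law $\xi$ on $\YN$ satisfies $W_x*\xi=\xi$ for all $x\in\X$, or if this holds after all output words are reversed.
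\end{definition}

The output of a degenerate channel is a prefix, or a suffix, of a random sequence whose law does not depend on the input. Theorem~\ref{th:deg} below shows that the degenerate channels are exactly those with Shannon capacity zero.

\subsection{Capacity Theorem}
\begin{theorem}\label{th:main}
Let $\W$ be a nondegenerate channel. For all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,
\[
\lim_{n\to\infty}\frac1n\log M^*(n,\lambda_1,\lambda_2)=\lim_{n\to\infty}\frac1n\log\nrow(n,A)=\Cr>0 .
\]
In particular, $\Cop=\Cr$. Every smaller rate is achievable with $\lambda_1=\lambda_2=2^{-cn}$ for some $c>0$. Moreover,
\[
\lim_{K\to\infty}\mathbb C_K(\W)=\Cr .
\]
\end{theorem}

The direct part is in Subsection~\ref{sub:ach} and the converse in Subsection~\ref{sub:conv}.

\begin{remark}
For a DMC, $\nrow(n,A)$ is the number of admissible words over $\X_r$, whose growth rate is $\max H(X)$ by type counting. A DMC is degenerate only if all its rows are equal, and then both sides vanish. Hence Theorem~\ref{th:main} contains Theorem~\ref{th:old}.
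\end{remark}

The count is explicit when each letter has its own deletion probability and its own noise.

\begin{corollary}\label{co:del}
Suppose that $x$ is deleted with probability $\delta_x<1$, and is otherwise replaced by one symbol with law $V_x$. Merge letters with equal rows, and group the rest into classes according to $V_x$. If there are $c\ge2$ classes, of sizes $k_1,\dots,k_c$, then the unconstrained DI capacity is $\log(1/t_0)$. Here $t_0$ is the root in $(0,1)$ of
\[
\sum_{i=1}^c\big(1-(1-t)^{k_i}\big)=1 .
\]
\end{corollary}
The proof is in Appendix~\ref{app:cor}. When all $k_i=1$, the capacity is $\log c$, as for a DMC.

\begin{example}
Let two letters produce the symbol $0$, with different deletion probabilities below one, and let a third letter produce the symbol $1$. Then $t_0^2-3t_0+1=0$, and
\[
\Cop=\log\frac{3+\sqrt5}{2}\approx1.388 .
\]
The three rows are distinct, so the formula of Theorem~\ref{th:old} would give $\log3\approx1.585$.
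\end{example}

\subsection{Achievability Proof}\label{sub:ach}
Throughout this subsection $\W$ is nondegenerate. Almost all the work goes into the codebook.

\subsection*{The Codebook}
A \emph{scheme} is a triple $(K,n,P)$, where $P$ is a law on admissible words of length $n$ that all have the same type. Its \emph{score} is
\[
\frac1n\big[I(X;Y^{[K]})-K\psi(n)\big],\qquad X\sim P .
\]
Let $\rho^*\le\log|\X|$ be the supremum of all scores. Write $F(\nu,\nu')=\sum_y\sqrt{\nu(y)\nu'(y)}$.

\begin{lemma}\label{lem:code}
Let $(K,n_0,P)$ have score above $R>0$. There is $c>0$ such that, for all large $n$, there are at least $2^{nR}$ admissible words of length $n$ that can be decoded from $K$ traces with maximal error $2^{-cn}$. Any two of them satisfy $F(W_u,W_{u'})\le2^{-cn}$.
\end{lemma}
\begin{proof}
Let $I_0$ be the mutual information of the scheme and $Q$ the law of its $K$ traces. Put $\imath(u;y)=\log(W_u^{\otimes K}(y)/Q(y))$, with $\imath=-\infty$ when $Q(y)=0$. Let $N=\lfloor n/n_0\rfloor$. Draw $2\lceil2^{nR}\rceil$ independent codewords, each made of $N$ independent blocks with law $P$ and padded with $x_0$.

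Fix $\gamma>0$. A \emph{cut} removes $N$ consecutive pieces, of total length at most $N(\bar\mu n_0+\gamma)$, from the start of each trace. There are at most $(e(1+\bar\mu n_0+\gamma))^{NK}$ cuts. A codeword is accepted if, for some cut, the sum of $\imath$ over its blocks and the corresponding pieces is at least $N(I_0-\gamma)$.

Under the true joint law, $\imath$ is bounded above and $\E2^{-\imath}\le1$. By Chernoff's bound, the true cut exists and accepts the true codeword, except with exponentially small probability. For an independent block $X'$ we have $\E2^{\imath(X';y)}\le1$ for every $y$. So a given cut accepts a given false codeword with probability at most $2^{-N(I_0-\gamma)}$. For small $\gamma$, the union bound makes the average error exponentially small. Discard the worse half of a good codebook.

If the maximal error is $\lambda$, the Cauchy--Schwarz inequality on a decoding set and on its complement gives $F(W_u,W_{u'})^K\le2\sqrt\lambda$. Decrease $c$ accordingly.
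\end{proof}

It remains to prove that $\rho^*\ge\Cr$. If $\mu(u)>0$, let $W_u^\infty$ be the output law for infinitely many repetitions of $u$. On each cylinder set,
\begin{equation}\label{eq:fix}
W_{u^k}*\zeta\to W_u^\infty\quad\text{uniformly over all laws }\zeta .
\end{equation}
In particular, $W_u^\infty$ is the only law fixed by $\zeta\mapsto W_u*\zeta$.

We also use a cancellation rule. Let $\nu$ be a signed measure on $\Y^*$ and $\Delta$ a signed measure of total mass zero on $\YN$. Then
\begin{equation}\label{eq:cancel}
\nu\ne0,\ \Delta\ne0\quad\Longrightarrow\quad\nu*\Delta\ne0 .
\end{equation}
Indeed, take shortest words $w',w''$ with $\nu(w')\ne0$ and $\Delta[w'']\ne0$. Then $(\nu*\Delta)[w'w'']=\nu(w')\Delta[w'']$.

Nondegeneracy enters only through the next lemma, proved in Appendix~\ref{app:mark}.

\begin{lemma}\label{lem:mark}
There are a word $w_0\in\Y^*$ and admissible words $a,b$ of the same type such that the expected numbers $n_a,n_b$ of occurrences of $w_0$ in their traces satisfy $n_b>n_a+2|w_0|$.
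\end{lemma}

\subsubsection*{Data blocks and guard intervals}
Let $\B$ be a set of admissible words of length $m$, all of one type, with pairwise distinct rows. Let $(K_0,n_0,P)$ be a scheme with score $\rho_0$, and let $\mu(P)$ be the mean output length of its words.

A \emph{period} is a word $US$. The data block $U$ is uniform on $\B$. The guard interval $S$ consists of $N$ blocks with law $P$, followed by a word that is uniform on $\{a,b\}$. All choices are independent. All periods have the same type, so they share one length generating function $T(z)$.

Let $\Omega$ be the compact space of sequences $\omega=(u_j,s_j)_{j\ge1}$ of possible periods, with the product measure. Let $\xi(\omega)$ be the law of the infinite output. Each $\xi(\omega)[w]$ is continuous in $\omega$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:root}
There is a constant $\Gamma_0$, depending only on the channel, such that the following holds whenever $N\mu(P)\ge\Gamma_0m$. For almost every $\omega$, each $\omega'\in\Omega$ with the same guard intervals and with $\xi(\omega')=\xi(\omega)$ has $u_1'=u_1$.
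\end{lemma}
\begin{proof}
Let $\omega,\omega'$ have the same guard intervals and the same output law. Let $\xi_j,\xi'_j$ be their output laws from period $j$ on, and put
\[
v_j=(W_{u_j}-W_{u'_j})*W_{s_j}*\xi_{j+1}.
\]
Steps 1--3 show that every $v_j$ is zero. Suppose this is false. Choose a shortest $w$ such that $g_j:=G_w^{v_j}$ is not identically zero for some $j$. Then $v_j[w'']=0$ for all $j$ and all shorter words $w''$.

\emph{Step 1: a power series identity.} Let $\sigma_j$ be the row of the first $j-1$ periods of $\omega'$. Since $\xi_j-\xi_j'=v_j+W_{u_j's_j}*(\xi_{j+1}-\xi'_{j+1})$,
\[
0=\xi_1-\xi_1'=\sum_{j<J}\sigma_j*v_j+\sigma_J*(\xi_J-\xi_J').
\]
The last term tends to zero on every cylinder as $J\to\infty$. By the choice of $w$, the overlap terms in \eqref{eq:conv} vanish for $\sigma_j*v_j$. Dominated convergence gives
\begin{equation}\label{eq:series}
\sum_{j\ge1}T(z)^{j-1}g_j(z)=0\qquad(|z|<1).
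\end{equation}

\emph{Step 2: the degree is at most $dm$.} For $u=x_1\cdots x_m$ and a law $\zeta$ on $\YN$, sort the occurrences of $w$ by the letter in whose output they start:
\[
G_w^{W_u*\zeta}(z)=\sum_{i=1}^mp_{x_1}(z)\cdots p_{x_{i-1}}(z)\,\alpha_{x_i}(I-zE)^{-1}c_i+p_u(z)G_w^\zeta(z).
\]
The entry of the vector $c_i$ at a state is the probability that, from this state, the generator of letter $i$ emits another symbol and the whole remaining output begins with $w$.

Take $\zeta=W_{s_j}*\xi_{j+1}$. The last term is the same for $u_j$ and $u_j'$, because they have the same type. Let $q(z)=\det(I-zE)$, and note that $p_x(z)=\alpha_x(I-zE)^{-1}\beta$. By Cramer's rule, $\Pi_j=q^mg_j$ is a polynomial of degree at most $dm$. Since $|g_j(z)|\le1/(1-|z|)$, the coefficients of $\Pi_j$ are bounded uniformly in $j$.

\emph{Step 3: there are more than $dm$ zeros.} Choose $\epsilon_0\in(0,\frac14)$, depending only on the channel, with the following property. On the disc $D=\{|z-z_0|\le\epsilon_0\}$, where $z_0=1-2\epsilon_0$, every non-null letter satisfies
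\[
p_x\ne0,\qquad |p_x'/p_x-\mu(x)|\le\mu(x)/2 .
\]
This is possible because $p_x(1)=1$ and $p_x'(1)=\mu(x)$. Let $\mu\ge\Gamma_0m$ be the mean output length of a period. Then $T=e^f$ on $D$, where $|f'-\mu|\le\mu/2$. By Rouch\'e's theorem, $f$ takes in $D$ every value at distance less than $\mu\epsilon_0/2$ from $f(z_0)$.

Set $\Gamma_0=2(1+2\pi d)/\epsilon_0$. For $|\eta|<1$, the function $f$ then takes all the values $f(z_0)+\eta+2\pi ik$ with $k=0,\dots,dm$. So for each $\theta$ in the open set $\{T(z_0)e^\eta:|\eta|<1\}$, the equation $T(z)=\theta$ has at least $dm+1$ solutions in $D$. Such a $\theta$ has $|\theta|<1$.

By \eqref{eq:series}, the polynomial $\sum_j\theta^{j-1}\Pi_j$ vanishes at all these solutions. Its degree is at most $dm$, so it is zero. This holds for an open set of $\theta$, so every $\Pi_j$ is zero, a contradiction.

\emph{Step 4: removing the tail.} We now know that $(W_{u_1}-W_{u_1'})*W_{s_1}*\xi_2=0$. If $u_1\ne u'_1$, then by \eqref{eq:cancel} at most one law $\xi_2$ solves this equation. There are finitely many triples $(u_1,u_1',s_1)$. So it suffices to show that the random law $\xi(\omega)$ has no atoms. We use the classical argument with heaviest atoms \cite{Fur}.

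Suppose there are atoms, and let $\mathcal A$ be the finite set of those of largest probability. We have $\xi(\omega)=W_{u_1s_1}*\xi_2$, where $\xi_2$ is independent of $u_1s_1$ and distributed as $\xi(\omega)$. Each map $\zeta\mapsto W_v*\zeta$ is injective by \eqref{eq:cancel}. Maximality therefore forces $\mathcal A\subseteq W_v*\mathcal A$ for every possible period $v$. Iterating and using \eqref{eq:fix}, we get $\mathcal A=\{W_v^\infty\}$ for every such $v$.

Now take two periods $v'a$ and $v'b$, and let $n'$ be the expected count of $w_0$ in a trace of $v'$. Fewer than $|w_0|$ occurrences cross any one boundary. By the strong law of large numbers, the upper frequency of $w_0$ under $W_{v'a}^\infty$ is at most $(n'+n_a+2|w_0|)/\mu$. Its lower frequency under $W_{v'b}^\infty$ is at least $(n'+n_b)/\mu$. By Lemma~\ref{lem:mark} these two laws differ, a contradiction.
\end{proof}

\subsubsection*{From the exact law to finitely many traces}
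Lemma~\ref{lem:root} concerns only the first block, and it uses the exact output law. To recover almost all blocks from finitely many traces, we add sparse markers. Given $\epsilon>0$ and integers $k,J$, let $\ell=\lceil\epsilon k\rceil$ and
\begin{equation}\label{eq:word}
X=a^\ell b^\ell\,\Sigma_1\;a^\ell b^\ell\,\Sigma_2\cdots a^\ell b^\ell\,\Sigma_J .
\end{equation}
Each \emph{segment} $\Sigma_i$ consists of $k$ periods, all independent. Let $n=|X|$, and let $\mathbf U$ and $\mathbf S$ collect the data blocks and the guard intervals.

\begin{lemma}\label{lem:bulk}
Assume $N\mu(P)\ge\Gamma_0m$, and fix $\epsilon>0$. For every large $k$ there are $J$ and $K\ge K_0$ with
\[
H(\mathbf U\mid\mathbf S,Y^{[K]})+K\psi(n)\le\epsilon Jk .
\]
\end{lemma}
The proof is in Appendix~\ref{app:bulk}.

\subsubsection*{Raising the score}
The word \eqref{eq:word} is admissible and has a fixed type, so together with $K$ it defines a scheme. Its mutual information satisfies
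\[
I(X;Y^{[K]})\ge I(\mathbf S;Y^{[K_0]})+Jk\log|\B|-H(\mathbf U\mid\mathbf S,Y^{[K]}).
\]
The first term uses only $K_0$ traces. In these traces, reveal the output length of every marker $a^\ell b^\ell$, data block, $P$-block, and final word of a guard interval. This side information has entropy at most
\[
K_0J\big[\psi(2\ell|a|)+k\big(\psi(m)+N\psi(n_0)+\psi(|a|)\big)\big].
\]
With it, each of the $JkN$ independent $P$-blocks contributes $n_0\rho_0+K_0\psi(n_0)$ bits. Hence
\[
I(\mathbf S;Y^{[K_0]})\ge Jk\big[Nn_0\rho_0-K_0\psi(m)-K_0\psi(|a|)\big]-K_0J\psi(2\ell|a|).
\]
This information is also nonnegative. Apply Lemma~\ref{lem:bulk}, let $k\to\infty$, and then let $\epsilon\to0$. Whenever $N\mu(P)\ge\Gamma_0m$, we obtain
\begin{equation}\label{eq:step}
\rho^*\ge\frac{\log|\B|+\big[Nn_0\rho_0-K_0\psi(m)-K_0\psi(|a|)\big]^+}{m+Nn_0+|a|}.
\end{equation}

First take $\B=\{a,b\}$, with $P$ the point mass at $a$. Then \eqref{eq:step} shows that $\rho^*>0$.

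Next take any scheme with $\rho_0\ge\rho^*/2$. A row depends only on the sequence of non-null letters. So the words of this scheme have at least $n_0\rho_0/\log|\X|$ non-null letters, and $\mu(P)\ge\underline\mu n_0\rho^*/(2\log|\X|)$. Thus \eqref{eq:step} applies with
\[
N=\lceil\Gamma m/n_0\rceil,\qquad\Gamma=\frac{2\Gamma_0\log|\X|}{\underline\mu\,\rho^*}.
\]
The constant $\Gamma$ does not depend on the scheme.

Choose one admissible representative of each row of length $m$, and keep those of the most frequent type. This gives $|\B|\ge\nrow(m,A)/(m+1)^{|\X|}$. Keep the scheme fixed, and let $m\to\infty$ along a sequence that attains the upper limit $\Cr$. Then
\[
\rho^*\ge\frac{\Cr+\Gamma\rho_0}{1+\Gamma}.
\]
Letting $\rho_0\to\rho^*$ yields
\begin{equation}\label{eq:key}
\rho^*\ge\Cr .
\end{equation}

\subsubsection*{Encoding}
Let $0<R<R'<\Cr$. By \eqref{eq:key} and Lemma~\ref{lem:code}, for all large $n$ there are $2^{nR'}$ admissible words with pairwise $F\le2^{-cn}$. Put $\gamma=c/3$. We claim that each $u\in\X^n$ has a number $H_u\in[0,Cn]$ with
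\begin{equation}\label{eq:conc}
\Pr\big(|{-\log W_u(Y)}-H_u|>\gamma n\big)\le2^{-c_1n},\qquad Y\sim W_u,
\end{equation}
where $C$ and $c_1>0$ do not depend on $u$ or on large $n$.

To prove this, split $u$ into $\lceil n/l\rceil$ pieces of length at most $l$. Let $\tilde Y$ be the tuple of their traces and $\tilde W_u$ its law. Then $-\log\tilde W_u(\tilde Y)$ is a sum of independent terms with finitely many possible distributions. These have exponential moments: for a piece $v$ and small $s>0$,
\[
\sum_yW_v(y)^{1-s}\le\sum_t|\Y|^{st}W_v(\Y^t)^{1-s}<\infty .
\]
So the sum is within $\gamma n/2$ of its mean $H_u$, except with exponentially small probability.

Clearly $\tilde W_u(\tilde Y)\le W_u(Y)$. Also $|Y|\le(\bar\mu+1)n$, except with exponentially small probability. If $l$ is a large constant, a word of such length has at most $2^{\gamma n/4}$ splittings into $\lceil n/l\rceil$ pieces. So the probability that $Y$ has such a length and $\tilde W_u(\tilde Y)<2^{-\gamma n/2}W_u(Y)$ is at most $2^{-\gamma n/4}$. This proves \eqref{eq:conc}.

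A constant fraction of the words have $H_u$ in a single interval $[H,H+\gamma n]$. For large $n$ there are at least $2^{nR}$ of them. The encoder assigns one of them to each message.

\subsubsection*{Decoding}
The test for the codeword $u$ is $\D_u=\{y:W_u(y)\ge2^{-H-2\gamma n}\}$.

\subsection*{Error Analysis}
By \eqref{eq:conc}, the type I error is at most $2^{-c_1n}$. Now let $u'\ne u$ be sent. Except with probability $2^{-c_1n}$, the output satisfies $W_{u'}(y)\le2^{-H+\gamma n}$. If such a $y$ lies in $\D_u$, then $W_{u'}(y)\le2^{3\gamma n}W_u(y)$. Therefore
\[
W_{u'}(\D_u)\le2^{-c_1n}+2^{3\gamma n/2}F(W_u,W_{u'})\le2^{-c_1n}+2^{-cn/2}.
\]
This completes the direct part.

\subsection{Converse Proof}\label{sub:conv}
As in \cite{SPBD}, two codewords with the same row force $1-\lambda_1\le\lambda_2$. So if $\lambda_1+\lambda_2<1$, then
\[
M^*(n,\lambda_1,\lambda_2)\le\nrow(n,A).
\]
The direct part holds for all large $n$, so both limits in Theorem~\ref{th:main} exist and equal $\Cr$.

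A transmission code with maximal error below $\frac12$ also has distinct rows, whatever $K$ is. Hence $\mathbb C_K(\W)\le\Cr$. The sequence $\mathbb C_K(\W)$ is nondecreasing, and its limit is at least $\rho^*$ by Lemma~\ref{lem:code}. With \eqref{eq:key} and $\rho^*>0$, this proves Theorem~\ref{th:main}.\qed

\section{Degenerate Channels}\label{sec:deg}
\begin{theorem}\label{th:deg}
\mbox{}
\begin{enumerate}
\item A channel is degenerate if and only if $\mathbb C_1(\W)=0$.
\item Let $\W$ be degenerate and $L=4\bar\mu n+1$. Then $M^*(n,\frac12,\frac1{32L})\le32L$.
\item There is a degenerate binary channel with outputs of length at most four such that all $2^n$ words of length $n$ have distinct rows, and every DI code with two messages has $\lambda_1+\lambda_2>0.79$. Thus $\Cr=1$ and $\Cop=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) A nondegenerate channel has a scheme $(K,n,P)$ of positive score. Since $I(X;Y^{[K]})\le KI(X;Y^{[1]})$, the scheme $(1,n,P)$ has positive score too. Lemma~\ref{lem:code} gives $\mathbb C_1(\W)>0$.

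Conversely, suppose that $W_x*\xi=\xi$ for all $x$; the reversed case is symmetric. Then $W_u(y)\le\xi[y]$ for all words $u$ and $y$. Put $Q(y)=\xi[y]$ on the set $\{|y|\le4\bar\mu n\}$. The mass of $Q$ is at most $L$, and every row of length $n$ gives this set probability at least $\frac34$. In a transmission code with error at most $\frac12$, the disjoint decoding sets therefore each have $Q$-mass at least $\frac14$. So there are at most $4L$ messages.

2) On the support of $Q$, let $g_i=W_{u^{(i)}}1_{\D_i}/Q\le1$. Then $\frac14\le\int g_i\,dQ\le1$, and $\int g_ig_j\,dQ\le\lambda_2$ for $i\ne j$. The Cauchy--Schwarz inequality for $\sum_ig_i$ gives $M^2/16\le L(M+M^2\lambda_2)$, and the bound follows.

3) Take zero cost, $\X=\{+1,-1\}$, and $\Y=\{0,1\}$. Let $f$ be the law of one uniform bit, and let $s$ be the signed measure with $s(0)=\frac12$ and $s(1)=-\frac12$. Let $1$ denote the point mass at the empty word. With powers taken under concatenation, define
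\[
B=f*\Big(\frac{1+f}2\Big)^3,\qquad W_x=B+\frac x{100}\,s*(1-f)^3 .
\]
The restriction of $W_x$ to length $j+1$ is $\binom3j\big(\frac18f+(-1)^j\frac x{100}s\big)*f^j\ge0$. So $W_x$ is a law. It fixes the uniform law on $\YN$, so the channel is degenerate. Conditioned on the maximal output length $4n$, the bias of bit $4i-3$ reveals $u_i$. Hence all rows are distinct.

Replace the factors of $W_u$ by $B$ one at a time. Writing $\|\cdot\|_1$ also for the $\ell^1$ norm of the coefficients of a polynomial, we get
\begin{align*}
\|W_u-B^n\|_1&\le\frac1{100}\sum_{j\ge0}\|(1-f)^3*B^j\|_1
\le\frac1{100}\sum_{j\ge0}\Big\|(1-z)\Big(\frac{1+z}2\Big)^j\Big\|_1^3\\
&=\frac1{100}\sum_{j\ge0}\Big(2^{1-j}\binom j{\lfloor j/2\rfloor}\Big)^3
\le\frac8{100}\sum_{j\ge0}(j+1)^{-3/2}<0.21 .
\end{align*}
So $|W_u(\D)-W_{u'}(\D)|<0.21$ for all $u,u'\in\X^n$ and all sets $\D$.
\end{proof}

\begin{remark}
Add to the channel of part 3 a third letter that always produces a new symbol. The channel becomes nondegenerate, and the longest outputs still determine the input. By Theorem~\ref{th:main}, the DI capacity jumps from $0$ to $\log3$.
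\end{remark}

\section{Summary and Discussion}
Counting distinct rows gives the DI capacity of every memoryless channel with finite-state rows and positive Shannon capacity, with or without synchronization. The count must be taken over words. It reduces to the entropy formula of \cite{SPBD} for the DMC, and it also gives the transmission capacity in the limit of many traces. If the type II error is required to be $o(1/n)$, Theorems~\ref{th:main} and~\ref{th:deg} together cover every channel with finite-state rows. The capacity is then $\Cr$ when the Shannon capacity is positive, and zero otherwise.

Two questions remain open here. First, we do not determine the DI capacity of degenerate channels for fixed error probabilities. Second, we do not treat rows that are not finite-state, such as rows with Poisson lengths. Apart from exponential tails, the finite-state assumption is used only for the degree bound in Step 2 of Lemma~\ref{lem:root}. We do not know whether Theorem~\ref{th:main} holds without it.

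\appendices
\section{Proof of Lemma~\ref{lem:mark}}\label{app:mark}
By nondegeneracy there is a non-null letter $c$, and a letter $x$ with $W_x*W_c^\infty\ne W_c^\infty$. Put $\nu_2=W_{xc}-W_{cx}$. Then
\[
\nu_2*W_c^\infty=W_x*W_c^\infty-W_c*(W_x*W_c^\infty)\ne0,
\]
because $W_c$ fixes only $W_c^\infty$. Let $\xi^-$ be the left-infinite output law of $\cdots ccc$. In the same way, there is a letter $x'$ such that $\nu_1=W_{cx'}-W_{x'c}$ satisfies $\xi^-*\nu_1\ne0$.

Let $w'$ be a shortest suffix with nonzero mass under $\xi^-*\nu_1$. Let $w''$ be a shortest prefix with nonzero mass under $\nu_2*W_c^\infty$. Both are nonempty. Put $w_0=w'w''$, and consider
\begin{equation}\label{eq:alt}
\sum_{y,y'}\#_{w_0}(yy')\,(W_{c^k}*\nu_1)(y)\,(\nu_2*W_{c^k})(y').
\end{equation}
Both signed measures have total mass zero. So only occurrences that cross the boundary between $y$ and $y'$ contribute. By minimality, only the split $w'w''$ survives as $k\to\infty$. Hence \eqref{eq:alt} has a nonzero limit.

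Expression \eqref{eq:alt} is an alternating sum of the expected counts for four words of the same type, each beginning and ending with $c^k$. So there is $\delta>0$ such that, for all large $k$, two of these words $a_0,b_0$ have expected counts that differ by at least $\delta$. Name them so that $b_0$ has the larger count.

Compare $a_0^N$ with $b_0^N$, coupling the outputs of the factors $c^k$. The occurrences that cross a boundary between two copies agree whenever both adjacent factors $c^k$ emit at least $|w_0|$ symbols. For large $k$, their expected numbers therefore differ by at most $\delta/2$ per boundary. So the expected total counts differ by at least $N\delta/2$, which exceeds $3|w_0|$ for large $N$. Finally, append to both words enough letters $x_0$ to make them admissible. This changes the difference by at most $|w_0|$.\qed

\section{Proof of Lemma~\ref{lem:bulk}}\label{app:bulk}
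We first show that a known random prefix can be removed at subexponential cost. This adapts the method of \cite{DOS,NP}. For given $r$ and $k$, define
\[
\|\Delta\|=\sum_{1\le|w|\le r}\ \sum_{t\ge0}(1-1/k)^t\,|\Delta[t,w]| .
\]

\begin{lemma}\label{lem:peel}
Given $r,\kappa,c>0$, there is $c'>0$ such that the following holds for large $k$. Let $\sigma$ be a law on $\Y^*$ with $\sigma(|y|\le\kappa k)\ge\frac12$, and let $\Delta$ be a difference of two laws on $\YN$. If $\|\sigma*\Delta\|\le2^{-ck}$, then $|\Delta[w]|\le2^{-c'k}$ for $1\le|w|\le r$.
\end{lemma}
\begin{proof}
Use induction on $|w|$. Suppose that $|\Delta[w'']|\le2^{-c_1k}$ for all shorter nonempty words, where $0<c_1\le c$. Choose $\eta\in(0,\frac12)$ with $(1-2\eta)^\kappa\ge2^{-c_1/2}$, and let $k\ge1/\eta$. Put $g=\eta G_w^\Delta$. On the disc $|z|\le1-\eta$ we have $|g|\le1$ and, by \eqref{eq:conv},
\[
|p_\sigma g|\le(r+1)2^{-c_1k}.
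\]
Also $p_\sigma(1-2\eta)\ge\frac122^{-c_1k/2}$.

Let $\langle\cdot\rangle$ denote the average over the circle $|z|=1-\eta$. Let $\mathsf P\le2/\eta$ be the Poisson kernel of the point $1-2\eta$ on this circle. Assume $g\not\equiv0$, since otherwise there is nothing to prove. The functions $\log|g|\le0$ and $\log|p_\sigma|$ are subharmonic, so
\begin{align*}
\log|g(0)|&\le\langle\log|g|\rangle\le\tfrac\eta2\langle\mathsf P\log|g|\rangle
=\tfrac\eta2\big(\langle\mathsf P\log|p_\sigma g|\rangle-\langle\mathsf P\log|p_\sigma|\rangle\big)\\
&\le\tfrac\eta2\big(\log(2r+2)-c_1k/2\big).
\end{align*}
Since $g(0)=\eta\Delta[w]$, the induction step follows.
\end{proof}

Now fix $\gamma\in(0,\frac14)$ with $H_2(2\gamma)+2\gamma\log|\B|\le\epsilon/2$, where $H_2$ is the binary entropy. Constants below may depend on $\epsilon$, $\gamma$, and the law of a period, but not on $k$. Pad each trace to an infinite sequence by repeating a fixed symbol.

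\emph{Step 1: finite precision suffices.} Let $\mathcal F_r$ be the set of $\omega\in\Omega$ for which some $\omega'$ has the same first $r$ guard intervals, has $u_1'\ne u_1$, and satisfies
\[
|\xi(\omega')[w]-\xi(\omega)[w]|\le1/r\qquad(|w|\le r).
\]
These sets are compact and decreasing. By compactness and Lemma~\ref{lem:root}, their intersection has probability zero. Fix $r$ with $\Pr(\mathcal F_r)\le\gamma$. Also fix $k_1\ge r$ such that $k_1$ periods emit at least $r$ symbols with probability at least $1-1/(4r)$.

\emph{Step 2: locating the markers.} Fix any value of the input \eqref{eq:word}. Let $\mu=\mu(a)=\mu(b)$, and let $\mu_\Sigma$ be the mean output length of a segment. Put $h=\lfloor\mu\ell/8\rfloor$, and choose $\vartheta$ with
\[
(n_a+|w_0|)/\mu<\vartheta<n_b/\mu .
\]
An output position is an \emph{alarm} if the window of $h$ symbols ending there contains more than $\vartheta h$ occurrences of $w_0$. Let $\tau_1$ be the first alarm. Let $\tau_{i+1}$ be the first alarm at or after $\tau_i+\lfloor\mu_\Sigma+3\mu\ell/2\rfloor$. These are stopping times of the trace.

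Call a marker and its segment \emph{regular} if:
\begin{enumerate}
\item the output lengths of $a^\ell$, $b^\ell$, and the segment are each within $\mu\ell/16$ of their means;
\item no window inside the output of $a^\ell$ gives an alarm, and every window inside the output of $b^\ell$ gives one.
\end{enumerate}
We claim that regularity fails with probability at most $2^{-4ck}$, for some $c>0$ and all large $k$. For condition 1 this is Chernoff's bound.

For condition 2, fix a small $\delta>0$, and consider all runs of consecutive copies of $a$, or of $b$, in the marker. Except with exponentially small probability, each run has its total output length and its total count of $w_0$ within single copies both within $\delta\ell$ of their means. Suppose that a window begins in the first copy of a run of $i$ copies and ends in the last. Then
\[
h-\delta\ell\le i\mu\le h+\delta\ell+2\mu .
\]
For $a$, the window contains at most $i(n_a+|w_0|)+\delta\ell$ occurrences. For $b$, it contains at least $(i-2)n_b-\delta\ell$. For small $\delta$ and large $k$, condition 2 follows.

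Set $J=\lceil2^{3ck}\rceil$ and $K=\lceil2^{2ck}\rceil$. With probability at least $1-2^{1-ck}$, all $J$ markers and segments are regular. Let $t_i$ be the position where the output of the $i$th factor $a^\ell$ ends. On this event,
\begin{equation}\label{eq:track}
t_i<\tau_i\le t_i+h\qquad(1\le i\le J).
\end{equation}
For $i=1$ this follows from condition 2. If it holds for $i$, condition 1 shows that the next search starts between $t_{i+1}-11\mu\ell/16-1$ and $t_{i+1}-3\mu\ell/16$. For large $k$, all windows ending between that point and $t_{i+1}$ lie inside the output of $a^\ell$. The window ending at $t_{i+1}+h$ lies inside the output of $b^\ell$. So \eqref{eq:track} holds for $i+1$.

\emph{Step 3: estimating the law of the remaining output.} Consider period $j\le k-k_1$ of segment $i$, and suppose that all input letters before it are known. Write a trace as $Y^-Y^+$, split at the start of this period. Let $\zeta$ be the law of $Y^+$. Define the \emph{residual} to be the part of $Y^-$ after position $\tau_i$, or the empty word if $\tau_i>|Y^-|$.

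Since $\tau_i$ is a stopping time, the residual is a function of $Y^-$. So it is independent of $Y^+$, and its law $\sigma$ is known. By \eqref{eq:track} and regularity, $\sigma(|y|\le\kappa k)\ge\frac12$ for a constant $\kappa$. Also, the part of the trace after $\tau_i$ has a law within total variation $2^{1-ck}$ of $\sigma*\zeta$. (If $\tau_i=\infty$, use a fixed sequence.)

Let $\hat\pi$ be the empirical law of these parts over the $K$ traces. Each value $\hat\pi[t,w]$ differs from $(\sigma*\zeta)[t,w]$ by at most $K^{-1/2}+2^{1-ck}$ in expectation. Hence
\[
\E\|\hat\pi-\sigma*\zeta\|\le3r|\Y|^rk\,2^{-ck}.
\]
The estimator picks any law $\hat\zeta$ with $\|\hat\pi-\sigma*\hat\zeta\|\le\frac122^{-ck/2}$. By Markov's inequality, for large $k$ the true $\zeta$ qualifies with probability at least $1-\gamma$. In that case Lemma~\ref{lem:peel} gives $|\hat\zeta[w]-\zeta[w]|\le1/(4r)$ for $|w|\le r$.

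\emph{Step 4: recovering the block.} Form $\omega$ from periods $j,\dots,j+k_1-1$ of the segment, followed by fresh independent periods. It has the product distribution on $\Omega$, and $|\xi(\omega)[w]-\zeta[w]|\le1/(4r)$ for $|w|\le r$.

The estimator knows $\mathbf S$. It picks any $\omega'$ with the correct first $r$ guard intervals and with $|\xi(\omega')[w]-\hat\zeta[w]|\le1/(2r)$ for $|w|\le r$. It outputs $u_1'$. If Step 3 succeeds, then $\omega$ itself qualifies, and the output is correct unless $\omega\in\mathcal F_r$. So the error probability is at most $2\gamma$.

The chain rule and Fano's inequality now give
\[
H(\mathbf U\mid\mathbf S,Y^{[K]})\le Jk\,\epsilon/2+Jk_1\log|\B| .
\]
Finally, $\psi(n)=O(k)$ and $K/J\to0$, so $K\psi(n)=o(Jk)$. Since $K\to\infty$, the lemma holds for large $k$.\qed

\section{Proof of Corollary~\ref{co:del}}\label{app:cor}
The law $W_x^\infty$ is i.i.d.\ with marginal $V_x$, and the same is true after reversal. Since $c\ge2$, the channel is nondegenerate. It remains to count rows.

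Write $W_x=(1-\delta_x)\Lambda_x$, where $\Lambda_x=V_x+\theta_x1$, $\theta_x=\delta_x/(1-\delta_x)$, and $1$ is the point mass at the empty word. Two words have equal rows exactly when their products of the $\Lambda_x$ are equal. Letters of one class commute. We show that there are no other relations.

Suppose that $\Lambda_{u_1}*\cdots*\Lambda_{u_n}=\Lambda_x*g$ for some finitely supported signed measure $g$. We claim that $x=u_i$ for some $i$ such that $u_1,\dots,u_i$ all lie in the class of $x$. Comparing the longest words gives $n\ge1$ and $V_{u_1}=V_x$. If $u_1\ne x$, put $g'=\Lambda_{u_2}*\cdots*\Lambda_{u_n}$. Then
\[
\Lambda_x*(g-g')=(\theta_{u_1}-\theta_x)g',\qquad\theta_{u_1}\ne\theta_x,
\]
and the claim follows by induction on $n$.

Now let two words have equal rows. By the claim, the first letter of one can be commuted to the front of the other. It can then be cancelled, since a product of nonzero finitely supported measures is nonzero. By induction, the two words differ only by permutations within maximal runs of one class.

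A row therefore corresponds to a sequence of nonempty multisets, each taken from one class, with neighbors from different classes. Class $i$ has the generating function $F_i(t)=(1-t)^{-k_i}-1$ for its nonempty multisets. So the generating function of the row counts is
\[
\Big(1-\sum_i\frac{F_i(t)}{1+F_i(t)}\Big)^{-1}=\Big(1-\sum_i\big(1-(1-t)^{k_i}\big)\Big)^{-1}.
\]
Its coefficients are nonnegative, so its radius of convergence is its smallest positive pole $t_0$. Theorem~\ref{th:main} completes the proof.\qed

\end{document}
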